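\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Spherical CR Seifert manifolds without symmetry]{The $\nu$-invariant of spherical CR Seifert 3-manifolds without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biquard and Herzlich computed their $\nu$-invariant for circle invariant spherical CR structures on Seifert manifolds. We drop the invariance assumption. Over a hyperbolic base, either the structure is invariant, or $\nu$ is given modulo $\Z$ by an explicit quadratic expression in the holonomy of the exceptional fibres. Conversely, in genus at least two, every sufficiently large number allowed by this congruence is attained on the given manifold.
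\end{abstract}

\maketitle

\section{Introduction}

The $\nu$-invariant of Biquard and Herzlich \cite{BH1} is a renormalized $\eta$-invariant attached to a closed strictly pseudoconvex CR $3$-manifold. It was computed in \cite{BH2} for the spherical structures on Seifert manifolds that are preserved by a transverse circle action. Biquard, Herzlich and Rumin \cite{BHR} then removed the sphericity assumption and kept the symmetry. In this paper we keep sphericity, remove the symmetry, and ask which values $\nu$ takes on a given Seifert manifold.

\medskip

Let $X$ be the unit circle bundle of an orbifold line bundle of degree $d$ over a closed oriented orbifold surface $\Sigma$ of Euler characteristic $\chi$. We orient $X$ as the boundary of the disc bundle, and CR structures are required to induce this orientation. At the $j$-th cone point, a generator of the local group acts on the base and on the fibre by $(\zeta_j,\zeta_j^{\beta_j})$, where $\zeta_j=e^{2i\pi/\alpha_j}$ and $\beta_j$ has an inverse $\beta_j^*$ modulo $\alpha_j$. We assume $\chi<0$: otherwise $\pi_1X$ is amenable and the spherical structures are classified \cite{Mi}. Transverse invariant spherical structures exist when $d<0$, and the theorem of \cite{BH2} says that their invariant is
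\begin{equation}\label{eq:nu0}
\nu_0(X)=-d-3-\frac{\chi^2}{4d}+12\sum_j s(\beta_j,\alpha_j),
\end{equation}
where $s(\beta,\alpha)=\frac1{4\alpha}\sum_{k=1}^{\alpha-1}\cot\frac{k\pi}{\alpha}\cot\frac{k\beta\pi}{\alpha}$. (The last term is printed with the other sign in \cite{BH2,BHR}; the sign that goes with our convention is checked at the end of section~2.)

There are many other spherical structures, for instance on the boundaries of complex hyperbolic disc bundles \cite{GKL,AGG}. Each has a holonomy representation $\rho$ of $\pi_1X$ in $G=PU(2,1)$, the automorphism group of the ball $\B\subset\C^2$ and of the sphere $\Sp=\partial\B$. Let $h\in\pi_1X$ be the class of a regular fibre. If $\rho(h)=1$, then $\rho$ descends to the orbifold group of $\Sigma$. The $j$-th local generator then fixes a point of $\B$, and we write $\zeta_j^{a_j},\zeta_j^{b_j}$ for the eigenvalues of its differential there. Our main results are the following two statements.

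\begin{theo}\label{th:1}
Let $X$ be as above, with any spherical CR structure.
\begin{enumerate}
\item[(i)] If $\rho(h)\ne1$, the structure is invariant under a transverse circle action, $d<0$, and $\nu=\nu_0(X)$.
\item[(ii)] If $\rho(h)=1$, then
\begin{equation}\label{eq:cong}
\nu\equiv\sum_j\frac{\beta_j^*\,(a_j^2-a_jb_j+b_j^2)}{\alpha_j}\pmod\Z .
\end{equation}
\end{enumerate}
\end{theo}

Let $\cV(X)$ be the set of numbers that satisfy \eqref{eq:cong} for some choice of integers $a_j,b_j$. It is a finite union of cosets of $\Z$ in $\mathbb Q$.

\begin{theo}\label{th:2}
Suppose that $\Sigma$ has genus at least $2$, and let $d$ be arbitrary. The set of $\nu$-invariants of spherical CR structures on $X$ contains every sufficiently large element of $\cV(X)$. It is contained in $\cV(X)$, apart from the value $\nu_0(X)$ when $d<0$.
\end{theo}

Thus the set of values is known modulo $\Z$, and is known exactly above some threshold. We do not determine it below this threshold, and we do not know whether it is bounded from below.

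One might hope to turn \eqref{eq:cong} into an equality by using more information on the holonomy. The next result, from which Theorem \ref{th:2} is deduced, shows that this is impossible. Here $\cs(X,\rho)\in\R/\Z$ is the Chern--Simons invariant associated with $3c_2-c_1^2$; it is the class of $\nu$ for every structure with holonomy $\rho$.

\begin{theo}\label{th:3}
Let $X$ be any closed connected oriented $3$-manifold. Let $\rho:\pi_1X\to G$ have dense image and lift to the connected double cover of $G$. Then every sufficiently large real number in the class $\cs(X,\rho)$ is the $\nu$-invariant of a spherical CR structure on $X$ with holonomy $\rho$.
\end{theo}

We turn to applications. Without exceptional fibres the statements become very simple.

\begin{cor}\label{cor:1}
On a circle bundle over a surface of genus at least $2$, the $\nu$-invariant of a spherical CR structure is an integer, unless the structure is circle invariant and $\nu=-d-3-\frac{\chi^2}{4d}$. All sufficiently large integers occur.
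\end{cor}

The obstruction to complex hyperbolic fillings found in \cite{BH2} has a counterpart for structures without symmetry.

\begin{cor}\label{cor:2}
In case \textup{(ii)} of Theorem \ref{th:1}, suppose that the structure is the boundary at infinity of a complex hyperbolic metric on the interior of a compact smooth $4$-manifold. Then the sum in \eqref{eq:cong} is an integer.
\end{cor}

Finally, $\nu$ separates deformation classes.

\begin{cor}\label{cor:3}
If $\Sigma$ has genus at least $2$, then $X$ carries infinitely many spherical CR structures with the same holonomy, no two of which are connected by a path of spherical structures, even up to diffeomorphism.
\end{cor}

Let us compare with what is known for the Burns--Epstein invariant $\mu$ \cite{BE}. Vu The Khoi \cite{Kh} identified $\mu$ modulo $\Z$, on spherical CR homology spheres, with a Chern--Simons invariant of the holonomy, and computed it for Seifert homology spheres. This is the closest precedent for \eqref{eq:cong}; see also \cite{Ma} for $\R/\Z$-valued CR invariants. Part (i) of Theorem \ref{th:1} is a short consequence of known rigidity theorems, in the spirit of \cite{KT,FG}. None of these works says which real numbers occur in a given class, and most of the paper is devoted to that question.

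The constructions borrow several ideas. Grafting and bubbling come from the theory of complex projective structures \cite{GKM}. Circle bundles built along a closed curve go back to \cite{GLT}, and to \cite{FG} in CR geometry. Proposition \ref{pr:handles} is reminiscent of Kapovich's connected sum theorem \cite{Ka}. We also rely on Eliashberg's folding theorem \cite{El}.

\medskip

Theorem \ref{th:1} is proved in section 2. Section 3 shows how to extend a structure at the price of a change of topology. In section 4 we undo this change and prove Theorem \ref{th:3}. The last section contains the representations needed for Theorem \ref{th:2}, an example, and the proof of the corollaries.

\section{Computation of the invariant}

From now on, a \emph{structure} on an oriented $3$-manifold is a spherical CR structure inducing the orientation. It is given by its holonomy $\rho$ and its developing map, that is, by a section of the flat $\Sp$-bundle positively transverse to the flat foliation. Two structures can be glued along boundary components where their developing maps agree, provided the orientations match. On a compact manifold, a small deformation of $\rho$ is followed by a $C^1$-small deformation of the structure. This deformation can be taken trivial on a connected compact submanifold whose holonomy does not change. We refer to this as the Ehresmann--Thurston principle.

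Let $V_\rho\to X$ be the pull-back of $T\B$ by an equivariant map $\widetilde X\to\B$, with the pulled-back connection. Its sphere bundle is the flat $\Sp$-bundle. The developing map and its differential therefore give an oriented isomorphism $\varphi:\R\oplus TX\to V_\rho$. We call any such isomorphism a \emph{formal structure}. As $V_\rho\oplus V_\rho$ is canonically spin, $\varphi$ induces a spin structure on $TX\oplus V_\rho$. Since $\pi_2SO(4)=0$, a formal structure on a subcomplex extends to $X$ exactly when its spin structure does. In particular, formal structures exist if and only if $w_2(V_\rho)=0$, which means that $\rho$ lifts to the connected double cover $\widehat G$.

For a metric connection on an oriented bundle of rank $4$, let $\Theta$ be the Chern--Weil form of $e-p_1$. For a Hermitian connection it represents $3c_2-c_1^2$, and it vanishes identically on $T\B$. A closed manifold $X$ with a structure is the boundary at infinity of a complex hyperbolic collar. By definition (\cite{BH1}, \cite[\S2]{BHR}), $\nu$ is the limit, along slices of this collar, of the boundary terms in the Atiyah--Patodi--Singer formula for $\chi-3\tau$. Since $\Theta=0$ on the collar, these terms do not depend on the slice. Hence
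\begin{equation}\label{eq:int}
\nu(X)=\int_M\Theta(\nabla)-\chi(M)+3\tau(M)
\end{equation}
for any compact oriented $M^4$ with boundary $X$, and any metric connection $\nabla$ on $TM$ that $\varphi$ identifies over $X$ with the connection of $V_\rho$. Again because $\Theta=0$ on $T\B$, the right-hand side is unchanged by homotopies of $\varphi$ and of the equivariant map.

Define $\cs(X,\rho)$ as the integral of $\Theta$, modulo $\Z$, for any extension of $V_\rho$ to a $4$-manifold bounded by $X$. Then \eqref{eq:int} gives $\nu\equiv\cs(X,\rho)$.

We shall need two additivity properties. Let $R$ be a structure on $F\times S^1$, with $F$ a closed surface and trivial holonomy along $S^1$. Suppose that $X$ contains a copy of a neighbourhood of $F\times\{0\}$. \emph{Grafting} consists in cutting $X$ along $F$ and inserting $R$ cut along $F$. It changes neither the manifold nor the holonomy.

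\begin{lem}\label{le:add}
\textup{(i)} If $F$ separates $X$, grafting adds $\nu(R)$ to $\nu(X)$.

\textup{(ii)} For structures on circle bundles over closed oriented surfaces, put $\kappa=\nu-3\sgn d$. A covering of the base multiplies $d$ and $\kappa$ by its degree. The sums of $d$ and of $\kappa$ over a finite family of bundles do not change when the bundles are cut along vertical tori and reglued by isomorphisms preserving the oriented fibres.
\end{lem}

\begin{proof}
(i) Let $X_-$ be one side of $F$, and push its interior into $M$. The manifold $X_-\times S^1$ has boundary $R$ and $\chi=\tau=0$. Choose connections that agree near the two copies of $X_-$, cut along these copies, and reglue crosswise. This gives $M$ again, and the integrals add.

(ii) By \eqref{eq:int}, $\kappa$ is the integral of $\Theta$ over the disc bundle, minus the Euler characteristic of the base. Likewise $d$ is a curvature integral. Connections can be lifted to coverings, and can be chosen to agree near the cuts.
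\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
(i) Lift $\rho(h)$ to a non-scalar $m\in SU(2,1)$. Since $h$ is central, lifts of holonomy elements commute with $m$ up to a cube root of unity. A non-trivial root cannot occur: $m$ would have three orthogonal eigenlines, cyclically permuted by an isometry, and the signature forbids this. So the holonomy fixes the trace-free parts of $m-m^{-1}$ and $i(m+m^{-1})$. These are elements of $\mathfrak g$, not both zero. Hence $X$ has a non-zero CR vector field. The CR automorphism group of $X$ is compact \cite{Sc}, so it contains a circle. As $X$ is aspherical, this circle acts without fixed points. As $\chi<0$, its orbits form a Seifert fibration isomorphic to the given one \cite{Or}.

The generator of the action develops to an element $\xi\in\mathfrak{su}(2,1)$ fixed by the holonomy. A closed spherical CR manifold with amenable holonomy is finitely covered by $S^3$, $S^1\times S^2$ or a nilmanifold \cite{Mi}. Thus the commutant of $\xi$ is not abelian, and $\xi$ has an eigenspace of dimension $2$. It follows that $i\xi=c\pm\langle\cdot,w\rangle w$ with $c\in\R$ and $w\in\C^{2,1}$. At a null line $[v]$, the value of a contact form on $\xi$ is proportional to $\langle i\xi v,v\rangle=\pm|\langle v,w\rangle|^2$. This vanishes only at zeros of the vector field, so the action is transverse. By Witt's theorem the centralizer of $\xi$ is transitive on $\{\langle v,w\rangle\neq0\}$, so the base has constant curvature. We are in the situation of \cite{BH2}, and $\nu=\nu_0(X)$.

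(ii) Remove from the orbifold disc bundle small cones around its singular points. We get a cobordism between $X$ and lens spaces $L_j=L(\alpha_j,\beta_j)$, over which $\rho$ extends. Hence $\nu\equiv\sum\cs(L_j,\rho)$. Drop the index $j$ and use a constant equivariant map on $L$. Then $V_\rho=\Lambda^a\oplus\Lambda^b$, where $\Lambda$ is the flat line bundle of weight one. If $\Lambda$ is extended to a manifold $M$ bounded by $L$, then
\[
\cs(L,\rho)\equiv-(a^2-ab+b^2)\int_Mc_1(\Lambda)^2 .
\]
On the cone, with coordinates $(z,w)$, the functions $z$ and $w^{\beta^*}$ are sections of $\Lambda$ (take $\beta^*>0$). Their zero sets have intersection number $\beta^*/\alpha$ at the vertex. Closing $M$ with the reversed cone, we find $\int_Mc_1(\Lambda)^2\equiv-\beta^*/\alpha$. This proves \eqref{eq:cong}.
\end{proof}

The same cobordism fixes the sign in \eqref{eq:nu0}. The standard lens space has $\nu=-1/\alpha+12s(\beta,\alpha)$ \cite[Proposition 3.1]{BH2}. So for $d<0$, formula \eqref{eq:int} gives $\nu(X)=\int\Theta-\chi-3+12\sum s(\beta_j,\alpha_j)$, with the integral taken over the orbifold disc bundle. This integral is multiplicative under orbifold coverings of $\Sigma$, which reduces \eqref{eq:nu0} to the case of a smooth base.

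\section{Extension of structures}

\subsection*{Tubes along Legendrian curves}
We use Heisenberg coordinates $(x,q)$, $q=(y,z)$, on the complement of a point in $\Sp$, with contact planes $dz=y\,dx$. The group $G$ contains
\[
t_u(x,y,z)=(x+u,y,z),\qquad \delta_r(x,y,z)=(rx,ry,r^2z).
\]
Let $\Delta\subset\R^2$ be a closed disc around $0$. A \emph{segment} of section $\Delta$ and \emph{step} $s\in G$ is an orientation preserving immersion $E:[0,1]\times\Delta\to\Sp$ equal to $(x,q)$ near $x=0$ and to $s\cdot(x-1,q)$ near $x=1$. We write $s=s(E)$. The inclusion is a segment $E_0$ of step $t_1$. Given segments $E_1,\dots,E_N$ and \emph{frames} $g_n\in G$ with $g_n=g_{n-1}s(E_n)$, the maps $g_{n-1}E_n$ fit together into an immersion of $[0,N]\times\Delta$, their \emph{concatenation}.

Let $c$ be an embedded Legendrian arc in a manifold with a structure, or a Legendrian knot in $\Sp$, with a parameter interval of integer length. The group $G$ is transitive on non-zero contact vectors, with contractible stabilizer. So there is a smooth path $g(u)$ in $G$, closed in the case of a knot, that sends $\partial_x|_0$ to the developed vector $c'(u)$. For $\varepsilon=2^{-j}$ put $g_n=g(n\varepsilon)\delta_\varepsilon$.

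\begin{lem}\label{le:tube}
As $\varepsilon\to0$, the steps $g_{n-1}^{-1}g_n$ tend uniformly to $t_1$. Take segments with these steps that tend uniformly to $E_0$ in the $C^1$ topology. For small $\varepsilon$, their concatenation is the developing map of a thin embedded tube whose core is $C^1$-close to $c$.
\end{lem}

\begin{proof}
We have $g^{-1}g'=\partial_x+\eta(u)$, where $\eta(u)\in\mathfrak g$ vanishes at the origin. The maps $\operatorname{Ad}\delta_\varepsilon^{-1}$ are bounded on such elements, and multiply $\partial_x$ by $\varepsilon^{-1}$. So $v\mapsto g(u+\varepsilon v)\delta_\varepsilon$ has logarithmic derivative $\partial_x+O(\varepsilon)$, which gives the first claim. The $n$-th piece of the concatenation lies within $O(\varepsilon)$ of $c(n\varepsilon)$ for a fixed Riemannian metric. It therefore lifts to the manifold, and pieces whose indices differ by more than a constant are disjoint. A bounded number of consecutive pieces, seen in the frame of the first, form a map $C^1$-close to the inclusion. This gives embeddedness and the claim on the core.
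\end{proof}

An unknotted solid torus $W\subset\Sp$ is fibred as a product by mutually unlinked circles. We write $W^{(m)}$ for its $m$-fold cover, with the induced structure and fibration.

\begin{lem}\label{le:neck}
For any such $W$ and any $m,r\geq1$, some circle bundle over a closed oriented surface of positive genus has a structure containing $r$ disjoint fibred copies of $W^{(m)}$.
\end{lem}

\begin{proof}
The closure of the $x$-axis bounds a totally real hyperbolic plane in $\B$. Its complement in $\Sp$ is, equivariantly, the unit normal bundle of this plane. The group generated by the $t_u$ and $\delta_r$ is simply transitive on the plane. Hence the preimage of a horodisc centred at infinity is the exterior of a cylinder $\R\times\Delta$.

Divide by the group of a hyperbolic torus with two cusps, and cut off the cusps. We get a structure on a compact circle bundle $Q$ with two boundary tori. Join the two boundary circles of the base by an arc. The group of the base has generators $a,b,c_1,c_2$ with $[a,b]=c_1c_2^{-1}$, where $c_1,c_2$ are the boundary loops, both crossing the arc in the same direction. In suitable coordinates for each $i$, the loop $c_i$ has holonomy $t_1$ and the $i$-th torus develops onto $\R\times\partial\Delta_i$, with $Q$ on the inner side. After an isotopy, the boundary fibres are the circles $\{x\}\times\partial\Delta_i$.

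The holonomies of $a$ and $b$ fix no non-zero vector of $\mathfrak g$, so the commutator map is a submersion there. We can thus give $c_1$ and $c_2$ any holonomy $s$ close to $t_1$, each in its own coordinates. The Ehresmann--Thurston principle yields structures $Q(s)$, unchanged near the vertical annulus over the arc. Cut $Q(s)$ along this annulus. Each boundary torus becomes the lateral boundary of a segment of step $s$, which tends to $E_0$ as $s\to t_1$.

Let $c$ be a Legendrian approximation of the core of $\Sp\setminus W$. Glue cyclically the cut manifolds $Q(g_{n-1}^{-1}g_n)$. By Lemma \ref{le:tube}, each of the two boundary tori of the result develops bijectively onto the boundary of a thin tube around $c$. The manifold lies on the inner side, and the fibres are meridians. Glue in the complements of the two tubes. This gives a closed circle bundle that contains $W$, and after an isotopy $W$ is fibred. Take a covering of the base of degree $rm$. The degree of the bundle is now divisible by $m$, so we can take an $m$-fold fibrewise covering.
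\end{proof}

\subsection*{Boxes and bubbles}
Until the end of this section, $X$ is a compact oriented $3$-manifold with a representation $\rho$, and $A\subset X$ is a compact submanifold of codimension $0$ containing a collar of $\partial X$. We are given a structure on $A$ with holonomy $\rho$, and an extension of its spin structure to $X$.

On a circle bundle whose fibres have trivial holonomy, $TX\oplus V_\rho$ is pulled back from the base. We call a spin structure \emph{basic} if it is pulled back too; this can be tested on one fibre. The spin structure of $\Sp$ is basic for the Hopf fibration. Every spin structure becomes basic on a fibrewise covering of even degree. We shall sometimes make the following assumption.
\begin{itemize}
\item[$(*)$] $X\setminus A$ is connected and contains a fibred solid torus $U=D^2\times S^1$ with trivial holonomy and basic spin structure.
\end{itemize}

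Let $\Phi:\widetilde X\to\Sp$ be equivariant. A \emph{box} is a subset $D\times[0,1]$ of $X\setminus A$, with $D$ a disc, on which
\[
\Phi(p,v)=\iota(p,\phi(p,v)).
\]
Here $\iota:D\times[-1,1]\to\Sp$ is an orientation preserving embedding, $|\phi|<1$, $\phi(p,0)=0$, and $\partial_v\phi>0$ near the boundary. A \emph{page} of the box is a compact surface $P\subset X\setminus A$ with trivial holonomy such that:
\begin{itemize}
\item $P$ contains $D\times\{0\}$ in its interior and meets no box elsewhere;
\item $\Phi$ embeds $P$ onto a disc or a Hopf band, which meets the image of $\iota$ only along $\iota(D\times\{0\})$.
\end{itemize}

\begin{lem}\label{le:box}
The developing map of $A$ extends to an equivariant map $\Phi$ that defines a structure outside finitely many disjoint boxes. The boxes have disjoint pages that are discs. Under $(*)$, the pages can instead be taken to be annuli, forming a family isotopic in $X\setminus A$ to a family of vertical annuli of $U$.
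\end{lem}

\begin{proof}
Under $(*)$, give $U$ the structure of a solid torus of $\Sp$ saturated by Hopf circles, and put $A'=A\cup U$. Otherwise put $A'=A$. The formal structure of $A'$ extends to $X$. Remove a ball from each component of $X\setminus A'$. What is left is obtained from $A'$ by attaching handles of index at most $2$, so the structure extends over it by Smale--Hirsch theory \cite{Hi}. By the same theory, the developed boundary of each ball is regularly homotopic to the boundary of an embedded ball. We obtain a continuous equivariant map $f$ that defines a structure outside some shells $S^2\times[0,1]$, and immerses each level of these shells.

Cut the shells into thin layers. In suitable coordinates on a layer, $f$ is $\mathrm{ex}(p,0)$ on the bottom and $\mathrm{ex}(p,u(p))$ on the top. Here $\mathrm{ex}$ is the normal exponential map of the bottom, and $u$ is small. Choose a partition of unity $\psi_1,\dots,\psi_n$ supported in the interiors of small discs $D_j$. For a very small $\varepsilon>0$ put
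\[
u_j=j\varepsilon+(\psi_1+\dots+\psi_j)(u-n\varepsilon).
\]
Then $u_0=0$, $u_n=u$, and $u_j>u_{j-1}$ off the support of $\psi_j$. Divide the layer into $n$ sublayers, and let $I_j$ be the middle third of the $j$-th interval. On the $j$-th sublayer set $\Phi(p,v)=\mathrm{ex}(p,w(p,v))$, where $w$ goes from $u_{j-1}$ to $u_j$ and $\partial_vw>0$ outside a compact subset of the interior of $D_j\times I_j$. After translating and rescaling the normal coordinate, $D_j\times I_j$ is a box. A slight enlargement of its bottom is a page. By refining the choices, we can make the boxes and the images of the maps $\iota$ as small as we wish, and $\Phi$ as close to $f$ as we wish.

Assume now $(*)$. Choose $r>0$ so that the normal exponential maps of all levels embed the product of any disc of radius $2r$ with $(-r,r)$. Let $o$ be a point of the shell, lifted to $\widetilde X$. The closed set $f^{-1}(f(o))$ is locally contained in an arc, so it separates no connected open set. Hence there is a path outside $A'$ that first leaves $o$ along a radius of length $r$ in its level, then avoids this set, and ends on a fibre of $\partial U$ disjoint from it. A small modification of the path serves for all points near $o$. By compactness, there is $r'>0$ such that, for every $o$, the images under $f$ of the second part of the path and of the final fibre stay at distance at least $r'$ from $f(o)$.

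Make the construction of $\Phi$ very fine compared with $r'$. For each box, take the path attached to the centre of its bottom, and delete the initial part lying in the disc page. Push the second part off all boxes, and put everything in general position. We get disjoint arcs ending on distinct fibres. The union of an arc, its fibre and its disc page is embedded by $\Phi$. The images of the arc and the fibre miss the image of $\iota$, by the choice of $r$ and $r'$. Join the disc page to a thin vertical annulus at the fibre by a thin band along the arc. The resulting annulus shrinks by an isotopy to the vertical annulus, both in $X$ and in $\Sp$. Its image is therefore a Hopf band.
\end{proof}

Boxes are removed by \emph{bubbling}. Cut $X$ along a page $P$, and insert in succession two copies of $\Sp$ cut along $\Phi(P)$. The box is now contained in a set $D\times[-1,1]$ on which $\Phi=\iota(p,\phi)$, with $\phi(p,v)=v$ for $v\le0$. Since $\phi(p,1)>\phi(p,-1)$, we can modify $\phi$ away from the boundary so that $\partial_v\phi>0$ everywhere. The box has disappeared. In exchange, near each component of $\partial P$ the developing map is a cyclic triple branched covering, in which the longitude given by $P$ lifts to a closed curve.

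The surface $\Phi(P)$ is a page of an open book of $\Sp$. So, topologically, we have reglued $X$ along $P$ by the square of the monodromy. This is the identity for a disc, and a power of the Dehn twist for an annulus.

\subsection*{Removing the branch curves}

\begin{prop}\label{pr:vert}
Under $(*)$, the structure of $A$ extends to a manifold $(X\setminus U)\cup U'$. Here $U'$ is a circle bundle over a compact orientable surface with connected boundary, glued fibre to fibre. The holonomy on $X\setminus U$ is $\rho$.
\end{prop}

\begin{proof}
Bubble along annular pages, which we may assume vertical in $U$. The Dehn twists preserve the fibres, so $U$ remains a fibred solid torus and the branch curves are fibres. Each of them develops onto an unknot, and the nearby fibres develop onto longitudes of framing $\pm1$. Let $V\subset\Sp$ be the complement of a thin tube around this unknot.

We claim that $V$, fibred by curves of this slope, is a fibred part of a structure on a closed circle bundle $N$ of positive genus. After a diffeomorphism of $\Sp$, we may view $V$ as a thin invariant neighbourhood of a generic orbit of $(z,w)\mapsto(e^{2it}z,e^{it}w)$. Let $W\supset V$ be the complement of a thin tube around $\{z=0\}$. Lemma \ref{le:neck} gives a bundle $N\supset W^{(2)}$. In the coordinates $(\sqrt z,w)$ of $W^{(2)}$, a lift of $V$ is a neighbourhood of a Hopf circle. It is isotopic to a fibred solid torus of $N$, and its fibre framing is the orbit framing minus $1$. In $\Sp$ the orbit framing is $2$, so the fibre framing is $1$. A diffeomorphism reversing the orientation gives $-1$. This proves the claim.

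A $3$-cycle is a commutator of permutations, so the base of $N\setminus V$ has a triple covering with connected boundary. The corresponding covering of $N\setminus V$ has the same boundary, with the same fibres, as a neighbourhood of the branch curve. We substitute it for that neighbourhood.
\end{proof}

\begin{prop}\label{pr:handles}
The structure of $A$ extends to a connected sum of $X$ with copies of $S^1\times S^2$, performed away from $A$, with holonomy $\rho$ on $\pi_1X$.
\end{prop}

\begin{proof}
Bubble along disc pages. The branch curves bound disjoint discs and develop onto unknots, which we may assume to be transverse to the contact planes at some point. For such a curve $C$, let $W_C$ be the complement in $\Sp$ of a thin tube around its image. Suppose that some manifold contains a copy of $W_C^{(3)}$, disjoint from the branch curves and their discs. Remove this copy and the tube around $C$, and glue the two boundaries. This eliminates $C$. The meridian of $W_C^{(3)}$ is glued to the longitude of $C$ that bounds a disc. So the operation is topologically a connected sum of the two components involved, or a sum with $S^1\times S^2$ if they coincide. It therefore suffices, given a branch curve $C_0$, to find a structure on a connected sum of copies of $S^1\times S^2$ that contains $W_{C_0}^{(3)}$.

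Fix a solid torus of revolution $W_*$ around the $z$-axis. Dilations at a point of transversality make any of our unknots converge to the $z$-axis. So, if the tube is thin enough, $W_C$ contains a concentric image of $W_*$ by an element of $G$.

Let $W^\sharp$ be the solid torus with the same boundary as $W_*^{(3)}$ whose meridian is the fibre. The spin structure of $\partial W_*$ is the bounding one along the fibre, and it remains so in a covering of odd degree. Hence Lemma \ref{le:box} applies to $W^\sharp$, with trivial holonomy. After bubbling, the structure of the boundary collar extends to $W^\sharp$, with branch curves $C_1,\dots,C_r$ bounding disjoint discs.

For $0\le i\le r$, Lemma \ref{le:neck} gives a circle bundle containing $r+2$ fibred copies of $W_{C_i}^{(3)}$. In one of these copies, replace $W_*^{(3)}$ by $W^\sharp$. This surgery kills the fibre, so it produces a connected sum $Y_i$ of copies of $S^1\times S^2$. For each $i\geq1$, the disjoint union of $Y_0,\dots,Y_r$ contains $r+1$ branch curves of type $C_i$ and $r+1$ unused copies of $W_{C_i}^{(3)}$. Use the latter to eliminate the former. The component containing $Y_0$ is the required manifold.
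\end{proof}

\section{Raising the invariant}

In this section $\Gamma$ is a finitely generated dense subgroup of $G$. We construct a surface along which one can graft, and insert it in $X$ at the price of some summands $S^1\times S^2$. Grafting then serves two purposes. It supplies as many copies as we wish of finitely many pieces, with which we remove the summands. It also raises $\nu$.

\subsection*{A surface for grafting}

\begin{prop}\label{pr:R}
Let $A$ be a connected handlebody with a structure whose holonomy lies in $\Gamma$, and let $\omega\in H^1(A,\Z)$. There are a handlebody $H$ with boundary $F$, and a structure $R$ on $F\times S^1$, such that:
\begin{enumerate}
\item[(a)] $R$ contains $A$, and the projection to $S^1$ induces $\omega$;
\item[(b)] the holonomy of $R$ is trivial along $S^1$ and factors through a homomorphism $\pi_1H\to\Gamma$;
\item[(c)] the spin structure along $F\times\{0\}$ extends over $H$;
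\item[(d)] $\nu(R)$ is a positive integer.
\end{enumerate}
\end{prop}

\begin{proof}
We use two auxiliary bundles. A cocompact group of genus $2$ preserving a totally real plane of $\B$ gives a circle bundle at infinity. Its degree is $+2$, since a totally real surface has self-intersection $-\chi$. Let $N_1$ be a fibrewise double covering; it has degree $1$. A cocompact surface group in $SU(1,1)$ with $\chi=-2m$ gives an invariant structure of degree $-m$. For even $m$, let $N_2$ be an $m$-fold fibrewise covering. It has degree $-1$, and $\kappa(N_2)=m^2+1$ by \eqref{eq:nu0}. Fix $m$ so that $\kappa(N_1)+\kappa(N_2)>0$. In both bundles the fibres have trivial holonomy and the spin structure is basic. Let $\Sigma_i$ be the base of $N_i$, and let $N_i^\circ$ be $N_i$ minus a fibred solid torus.

Write $A=\Sigma_A\times[0,1]$ with $\Sigma_A$ planar. Let $\Sigma_0$ be the double of $\Sigma_A$, and extend the holonomy by the retraction $\Sigma_0\to\Sigma_A$. Consider a circle bundle with oriented total space over
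\[
\Sigma_0\,\#\,\Sigma_1\,\#\,\Sigma_2\,\#\,\R P^2,
\]
where the sums are made in $\Sigma_0\setminus\Sigma_A$. Give the last summand the trivial holonomy. The bundle contains $N_1^\circ$, $N_2^\circ$, and $A$ as a thickened section over $\Sigma_A$. Their spin structures extend to a basic one. Indeed, $T\R P^2\oplus\det T\R P^2$ is spin, $V_\rho$ is trivial over $\Sigma_0$, and $H^1(\Sigma_0,\Z/2)\to H^1(\Sigma_A,\Z/2)$ is onto.

Apply Proposition \ref{pr:vert}, with $U$ over a small disc of $\Sigma_0\setminus\Sigma_A$. Then replace $N_i^\circ$ by the pull-back of $N_i$ to a covering of $\Sigma_i$ of degree $n_i$, minus one fibred solid torus. We obtain a structure on a circle bundle whose base is the union of a M\"obius band with trivial holonomy and an orientable surface $\Sigma'\supset\Sigma_A$ with connected boundary. Since $\Sigma'\setminus\Sigma_A$ is connected, $\pi_1\Sigma_A$ is a free factor of $\pi_1\Sigma'$.

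Let $F$ be the orientation covering of the base, and $R$ the pulled-back bundle. Then $F$ is the boundary of $H=\Sigma'\times[0,1]$, and the holonomy factors through $\pi_1H$. For $n_1=n_2=1$ the degree of $R$ is an even number $2k$, because $R$ is a double covering. By Lemma \ref{le:add},
\[
d(R)=2(k+n_1-n_2),\qquad \kappa(R)=\text{const}+2n_1\kappa(N_1)+2n_2\kappa(N_2).
\]
Take $n_2=n_1+k$ large. Then $R$ is a trivial bundle and $\nu(R)=\kappa(R)>0$. As $H^1(F,\Z)\to H^1(\Sigma_A,\Z)$ is onto, the trivialization can be chosen so that (a) holds.

Trivialize $V_\rho$ over $\Sigma'$, hence over $H$. The spin structure of $R$ is basic, so it defines a quadratic form on $H_1(F,\Z/2)$. Because $R$ is a pull-back, this form takes the same value on corresponding classes $\gamma,\bar\gamma$ of the two copies of $\Sigma'$. It thus vanishes on the classes $\gamma+\bar\gamma$, which make up the kernel of $H_1(F,\Z/2)\to H_1(H,\Z/2)$. This is (c).

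Finally, complete a basis of $\pi_1\Sigma_A$ to a basis of the free group $\pi_1H$, and perturb the holonomies of the new generators into $\Gamma$. By the Ehresmann--Thurston principle we get (b), while keeping (a), (c) and $\nu(R)>0$. The holonomy extends over $H\times S^1$, so $\cs=0$ and $\nu(R)$ is an integer.
\end{proof}

\subsection*{Two structures with the same boundary}
Let a compact oriented $3$-manifold $N$ be cut by a surface $\Pi$ into two parts $N_\pm$. A \emph{folded immersion} is a continuous map $N\to\Sp$ that immerses $N_+$ preserving the orientation and immerses $N_-$ reversing it. It gives structures on $N_+$ and on $-N_-$ with the same boundary values along $\Pi$. Its formal counterpart is an orientation preserving fibrewise isomorphism $T'N\to T\Sp$, where $T'N$ is $TN$ reglued along $\Pi$ by the reflection.

We use Eliashberg's theorem \cite[Theorem 2.2]{El}; see also \cite{EM}. \emph{Suppose that a formal folded immersion is genuine near a closed set $C\supset\partial N$, and that $N\setminus C$ is connected and meets $\Pi$. Then it is homotopic, relative to $C$, to a genuine one.} The theorem is stated there for smooth folds; one passes to our form by replacing $u^2$ by $|u|$ in the normal coordinate. When $N\setminus C$ is a ball, a formal extension always exists, since the oriented frame bundle of $\Sp$ has $\pi_2=0$.

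\begin{lem}\label{le:ball}
There are two structures $B_0,B_1$ on the ball, with the same boundary values, such that replacing $B_0$ by $B_1$ in any closed manifold raises $\nu$ by $1$.
\end{lem}

\begin{proof}
Take $N=S^3$ and $\Pi$ the equator. Formal classes form the group $\pi_3SO(4)$, and the class of a folded immersion is the difference between the formal structures of the two balls. By \eqref{eq:int}, $\nu$ changes by the number $e-p_1$ of the corresponding bundle over $S^4$. A complex bundle of rank $2$ with $c_2=1$, taken with the opposite orientation, has $e-p_1=-1+2=1$. Eliashberg's theorem realizes every class.
\end{proof}

From now on $\Delta$ is the unit disc. Segments of section $\Delta$ are called \emph{thin}, and those of section $2\Delta$ are called \emph{wide}.

\begin{lem}\label{le:pair}
There are thin segments $Z,Z'$ of step $1$, and for each thin segment $T$ a thin segment $\overline T$ of step $s(T)^{-1}$, with the following property. For any $T_1,\dots,T_m$, let $K$ be the solid torus obtained by closing up the concatenation
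\[
T_1\cdots T_m\;Z\;\overline T_m\cdots\overline T_1\;Z' .
\]
Then $K$ has the same boundary values as a structure on a solid torus $K'$ whose meridian is a longitude of $K$. The first and last thirds of $Z$, $Z'$ and $\overline T$ can be prescribed, and different choices of $\overline T$ can be used in the same concatenation.
\end{lem}

\begin{proof}
Split $S^3$ into two solid tori $N_\pm$. Choose a sphere $S^2$ that meets $N_+$ in two meridian discs $D_1,D_2$ and $N_-$ in an annulus. Eliashberg's theorem gives a folded immersion equal to $(x,q)$ near both discs, where $x$ is a local coordinate along the oriented core of $N_+$. Let $\Psi$ be its germ along $S^2$.

On each of the two balls bounded by $S^2$, extend $\Psi$ again, this time with the prescribed first and last thirds on the part of $N_+$. The remaining region is a ball that meets the fold, so this is possible. The two parts of $N_+$ are $Z$ and $Z'$.

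On $S^2\times[0,1]$, with the product splitting, prescribe $\Psi$ at one end, $s(T)\Psi$ at the other, and $T$ on $D_1\times[0,1]$. Prescribe also the two outer thirds of $D_2\times[0,1]$, and extend these data by reflection across the fold. Again the remaining region is a ball that meets the fold, so the data extend. Let $\overline T$ be the restriction to $D_2\times[0,1]$, run backwards and composed with $s(T)^{-1}$.

Stack the shells of $T_1,\dots,T_m$ between the two balls, each moved by its frame. This gives a folded immersion of $S^3$, split into two solid tori. They are $K$ and $K'$.
\end{proof}

To use this lemma we must follow an arbitrary arc with finitely many types of segments, and then close up exactly. The next lemma deals with the second point.

\begin{lem}\label{le:dense}
Let $\cO$ be a neighbourhood of $1$ in $G$. There are a finite set $\Gamma_0\subset\Gamma$, an open neighbourhood $\cO'\subset\cO$ of $1$, and a dense subset $\mathcal D\subset\cO'$ with the following property. Each element of $\mathcal D$ starts a finite sequence $(x_n)$ in $\cO$ that ends at $1$ and has $x_{n-1}^{-1}x_n\in\Gamma_0$.
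\end{lem}

\begin{proof}
By Selberg's lemma, $\Gamma$ has a torsion-free subgroup of finite index, and this subgroup is still dense. Regular elliptic elements form an open set, so $\Gamma$ contains an elliptic element of infinite order. As $\mathfrak g$ is simple, this element has conjugates $e_1,\dots,e_8$ in $\Gamma$ such that the Lie algebras of the compact groups $\overline{\langle e_i\rangle}$ span $\mathfrak g$. The product $\mathcal K$ of these groups is a compact neighbourhood of $1$. The words $e_1^{n_1}\cdots e_8^{n_8}$ are dense in it. Let $\cO'$ be the interior of $\cO\cap\mathcal K$, and $\mathcal D$ the set of such words lying in $\cO'$.

Choose a finite set $\mathcal F\subset\Gamma$ containing $1$ such that $k\mathcal F$ meets $\cO$ for every $k\in\mathcal K$. Given a word in $\mathcal D$, erase its letters one at a time from the right. This gives a sequence in $\mathcal K$. Bring its intermediate terms into $\cO$ by right multiplication with elements of $\mathcal F$. We can therefore take $\Gamma_0=\mathcal F^{-1}\{e_i^{\pm1}\}\mathcal F$.
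\end{proof}

\subsection*{A handlebody carrying all the words}
Consider a finite oriented graph whose edges are labelled by segments. To each vertex we attach a copy of the Euclidean ball $\mathsf B\subset\R^3$ of radius $10$. We call the labelling \emph{admissible} if the following holds.
\begin{itemize}
\item The first third of each label is an embedded tube in $\mathsf B\cap\{x\geq0\}$. It meets $\{x=0\}$ exactly in its initial disc, and meets $\partial\mathsf B$, transversally, exactly in its final disc.
\item The last third of a label of step $s$ is the image by $s$ of a similar tube in $\mathsf B\cap\{x\leq0\}$, running from $\partial\mathsf B$ to $\{x=0\}$.
\item At each vertex, the discs so obtained on $\partial\mathsf B$ are disjoint and miss the $x$-axis.
\end{itemize}
Attach the middle thirds to the balls as $1$-handles. We get a handlebody with a structure, whose holonomy lies in the group generated by the steps. In any covering of this handlebody, an edge path with distinct vertices gives an embedded copy of the concatenation of its labels.

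Our graph has five vertices $u_+,u_-,v_+,v_-,w$. We first put a loop at each of $u_\pm$, and an edge from $u_+$ to $u_-$. We label them admissibly by wide segments $I_\pm$ and $J$ of step $1$.

Let $E_-$ and $E_+$ be wide segments of steps $t_1\delta_{1/2}$ and $\delta_2t_1$, of the form $(x,q)\mapsto(\lambda(x),\delta_{r(x)}q)$ with $\lambda'>0$ and $r$ monotone. Put $\mathcal E=\{E_0,E_-,E_+,I_+,J,I_-\}$, where $E_0$ is now wide. For $E\in\mathcal E$ and $s$ close to $s(E)$, define a segment of step $s$ by
\[
E^s(x,q)=\exp\big(\psi(x)\log(s\,s(E)^{-1})\big)\cdot E(x,q),
\]
where $\psi$ is a fixed function equal to $0$ near $0$ and to $1$ near $1$.

A small enough relatively compact neighbourhood $\cO$ of $1$ has the following \emph{shadowing property}. Consider a concatenation of wide segments $E_n^{s_n}$, with $E_n\in\mathcal E$, $s_n\in s(E_n)\cO$, and frames $g_n$. Let $x_n\in\cO$, and put $s'_n=x_{n-1}^{-1}s_nx_n$. Restrict the segments $E_n^{s_n'}$ to thin ones, and concatenate them with frames $g_nx_n$. Then the thin concatenation factors through the wide one, slightly prolonged at its ends, by a map at $C^1$ distance less than $1/4$ from the inclusion. This follows from the inverse function theorem, applied to the finitely many pairs of consecutive models. The map is an embedding, since its domain is convex.

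Apply Lemma \ref{le:dense} to $\cO$. Enlarge the finite set $\Gamma_0$ so that it contains $1$, and so that $y\Gamma_0$ meets $\cO'$ for all $y\in\cO^{-1}s(E)^{-1}\cO$ and $E\in\mathcal E$. This is possible by density and compactness. Let $\mathcal T$ be the finite set of thin restrictions of the segments $E^s$, for $E\in\mathcal E$ and $s\in\Gamma_0\cap\cO^{-1}s(E)\cO^2$.

We complete the graph as follows:
\begin{itemize}
\item an edge from $u_-$ to $v_+$ labelled $Z$, and an edge from $v_-$ to $w$ labelled $Z'$;
\item for each $T\in\mathcal T$, a loop at $v_+$, a loop at $v_-$ and an edge from $v_+$ to $v_-$, each labelled by a choice of $\overline T$.
\end{itemize}
By Lemma \ref{le:pair} the labelling can be made admissible. Give degree $1$ to the loops at $u_+$ and $v_+$, degree $-1$ to the loops at $u_-$ and $v_-$, and degree $0$ to the other edges.

Take the resulting handlebody, a second copy with opposite degrees, and the ball $B_0$. Join them by two immersed $1$-handles, attached away from the axes. We get a connected handlebody $A$ with holonomy in $\Gamma$, and the degrees define a class $\omega\in H^1(A,\Z)$. We fix $H$, $F$ and $R$ given by Proposition \ref{pr:R} for these data. A \emph{copy of $F$} will mean a surface with a neighbourhood isomorphic to one of $F\times\{0\}$ in $R$.

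\begin{prop}\label{pr:kill}
Let $Y$ be a closed connected manifold with a structure, containing a separating copy of $F$. Let $S_1,\dots,S_k\subset Y\setminus F$ be disjoint spheres whose union disconnects neither side of $F$. Let $X$ be obtained by cutting $Y$ along the spheres and capping off with balls. Then $X$ has a structure, with the holonomy induced from $Y$, that contains a separating copy of $F$.
\end{prop}

\begin{proof}
By induction it suffices to remove $S_k$. Let $Y_\pm$ be the two sides of $F$, so that repeated grafting gives $Y_-\cup(F\times[0,N])\cup Y_+$. We assume $S_k\subset Y_-$; in the other case one uses the second copy of the graph. We work in $Y_-\cup(F\times[0,\infty))$. Only a compact part will be modified, so at the end we can cut at a large integer $N$ and put back $Y_+$. The surface $F\times\{N\}$ is then the new copy of $F$.

The preimage of the first copy of the graph in $F\times\R$ has vertices $(u_\pm,n)$, $(v_\pm,n)$ and $(w,n)$, for $n\in\Z$, and an edge changes $n$ by its degree. After a shift, the part $A_+$ of the lifted handlebody with $n\geq0$ lies in $F\times[1,\infty)$.

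\smallskip
\emph{A wide tube across the sphere.} Choose an embedded Legendrian arc $c$, defined on $[0,L]$ with $L>6$ an integer, from the centre of $(w,0)$ to the centre of $(u_+,0)$. We ask that it leave the first ball along the positive $x$-axis and enter the second along the negative $x$-axis. We also ask that it meet $A_+$ nowhere else, miss $S_1,\dots,S_{k-1}$, and be isotopic, away from these sets, to an arc that crosses $S_k$ exactly once. Such an arc is obtained by Legendrian approximation. Choose the parameter and the lift so that $g(u)=t_u$ on $[0,3]$ and $g(u)=g_*t_{u-L}$ on $[L-3,L]$. Here $g_*$ is the frame of the ball $(u_+,0)$, continued along $c$.

Let $\varepsilon=2^{-j}$. Starting from the frame $1$, concatenate $j$ copies of $E_-$; this leads to the frame $t_{2-2\varepsilon}\delta_\varepsilon$. Continue with segments $E_0^s$ through the frames $g(n\varepsilon)\delta_\varepsilon$, for $2-2\varepsilon\le n\varepsilon\le L-2+2\varepsilon$. Finish with $j$ copies of $E_+$, which lead to $g_*$. The number of segments is even. For large $j$, Lemma \ref{le:tube} shows that we get an embedded wide tube, to which the shadowing property applies. (Near the two ends, the tube is embedded because $x$ increases along it.) For any $n\geq0$ it can be prolonged inside $A_+$ by $I_+^nJI_-^n$, up to the centre of $(u_-,0)$, and it stays embedded.

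\smallskip
\emph{A thin tube made of letters of $\mathcal T$.} Put $x_0=1$. Along the tube that follows $c$, choose inductively $s_n'\in\Gamma_0$ so that $x_n=s_n^{-1}x_{n-1}s_n'\in\cO'$. Shadowing gives an embedded concatenation of elements of $\mathcal T$. It starts at the centre of $(w,0)$ and ends with a frame $g_*x$, where $x\in\cO'$.

On a collar $S_k\times[0,1]$, multiply the developing map at $(p,v)$ by $\exp(\psi(v)\xi)$, with $\xi\in\mathfrak g$ small. This gives a new structure, unchanged outside the collar and with the same holonomy on $Y\setminus S_k$. The thin tube persists, slightly displaced. Since it crosses $S_k$ algebraically once, the new value of $x$ ranges over a neighbourhood of the old one as $\xi$ varies. We choose $\xi$ so that $x\in\mathcal D$.

Lemma \ref{le:dense} now gives a sequence from $x$ to $1$ in $\cO$. As $1\in\Gamma_0$, we may assume that it has an odd number $2n+1$ of steps. The segments of $I_+^nJI_-^n$ have step $1$, so we can use this sequence to shadow them. Altogether we have an embedded concatenation $T_1\cdots T_m$, with $T_i\in\mathcal T$ and $m=2l+1$ odd. It goes from the centre of $(w,0)$ to the centre of $(u_-,0)$, and has exactly the frames of these balls at its ends.

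\smallskip
\emph{Surgery.} Follow the edge $Z$ to $(v_+,0)$. Then read $\overline T_m\cdots\overline T_1$ along $l$ loops at $v_+$, one edge from $v_+$ to $v_-$, and $l$ loops at $v_-$. This ends at $(v_-,0)$, and $Z'$ leads back to $(w,0)$. We have embedded the solid torus $K$ of Lemma \ref{le:pair}, and we replace it by $K'$.

Topologically, this is an integral surgery on a knot that meets $S_k$ once and misses the other spheres. A regular neighbourhood of the union of the knot and $S_k$ is a punctured $S^1\times S^2$, and the surgery turns it into a ball. The result is therefore $Y$ cut along $S_k$ and capped off, with the induced holonomy. The hypotheses still hold for the remaining spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $\Gamma=\rho(\pi_1X)$, and choose a spin structure on $TX\oplus V_\rho$. Since $\pi_1H$ is free, we can embed $H$ in $X$ so that $\rho$ induces the homomorphism of Proposition \ref{pr:R}(b). A full twist of a handle of $H$ changes the induced spin structure along that handle. So we can arrange that the induced spin structure is the extension given by Proposition \ref{pr:R}(c).

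Give a neighbourhood of $F=\partial H$ the structure coming from $R$. Proposition \ref{pr:handles} extends it to a connected sum of $X$ with copies of $S^1\times S^2$. Proposition \ref{pr:kill} then gives a structure on $X$, with holonomy $\rho$, that contains a separating copy of $F$. Its invariant $\nu_*$ lies in the class $\cs(X,\rho)$.

Graft $n$ times. By Lemma \ref{le:add} the invariant becomes $\nu_*+n\,\nu(R)$. As $R$ contains $B_0$, for large $n$ the new structure contains at least $\nu(R)$ disjoint copies of $B_0$. Replace $j$ of them by $B_1$, where $0\leq j<\nu(R)$. The holonomy is still $\rho$, and the invariant is $\nu_*+n\,\nu(R)+j$. These numbers include all large elements of $\nu_*+\Z$.
\end{proof}

\section{Explicit representations and proof of the corollaries}

\begin{proof}[Proof of Theorem \ref{th:2}]
The second assertion follows from Theorem \ref{th:1}. For the first, fix integers $a_j,b_j$. The form $a^2-ab+b^2$ takes the same value at $(a,b)$, $(a,a-b)$ and $(b-a,b)$. So we may assume that every $a_j+b_j$ is even. By Theorems \ref{th:3} and \ref{th:1}(ii), it suffices to find a representation of the orbifold group of $\Sigma$ in $\widehat G$, with these local eigenvalues and with dense image in $G$.

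Let $r(\theta_1,\theta_2)\in\widehat G$ be the continuous lift, with $r(0,0)=1$, of the rotation $(e^{2i\pi\theta_1},e^{2i\pi\theta_2})$ of $\B$. It equals $1$ exactly when $\theta_1$ and $\theta_2$ are integers with even sum. Send the $j$-th local generator to $r(a_j/\alpha_j,b_j/\alpha_j)$, whose order divides $\alpha_j$. The inverse of the product of these elements can be written $r(\theta_1,\theta_2)$ with $|\theta_1+\theta_2|\le1$. It is therefore of the form
\[
r(\theta,-\theta)\;r(2\theta',\theta'),\qquad|\theta'|\le\tfrac13 .
\]

The first factor is a commutator $[f_1,f_2]$ in $SU(2)$. We can choose $f_1,f_2$ so that they do not both preserve the line $\C\times0$. After multiplying $f_1$ by a generic scalar rotation, the closure of the group it generates contains all scalar rotations.

The second factor comes from the universal covering of the group $SU(1,1)$ that preserves the disc $\B\cap(\C\times0)$. There it is a rotation by less than a full turn. It is thus a commutator $[f_3,f_4]$ \cite{EHN}; for $\theta'\ne0$ one may use the holonomy of a hyperbolic torus with one cone point. We can choose $f_3,f_4$ so that they do not both fix the origin. Send the generators of two handles of $\Sigma$ to $f_1,\dots,f_4$, and those of the other handles to $1$.

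Let $\mathfrak l$ be the Lie algebra of the closure of the image. It contains the centre of $\mathfrak u(2)$. So it splits along the Cartan decomposition $\mathfrak g=\mathfrak u(2)\oplus\C^2$, and $\mathfrak l\cap\C^2$ is a complex subspace. Conjugating the centre by $f_3$ or $f_4$ shows that this subspace contains $\C\times0$. It is invariant under $f_1$ and $f_2$, so it is all of $\C^2$. Hence $\mathfrak l=\mathfrak g$.
\end{proof}

As an example, suppose that there is a single exceptional fibre, of prime order $p$. If $p\neq3$, the form $a^2-ab+b^2$ represents every residue modulo $p$, and $\cV(X)=\frac1p\Z$. If $p=3$, the form is congruent to $(a+b)^2$, and $\cV(X)=\Z\cup(\frac\beta3+\Z)$. In that case a spherical structure with $\nu\in-\frac\beta3+\Z$ must be circle invariant.

\begin{proof}[Proof of the corollaries]
Without exceptional fibres one has $\cV(X)=\Z$, so Corollary \ref{cor:1} is a special case of Theorems \ref{th:1} and \ref{th:2}. If $M$ carries a complex hyperbolic metric with boundary at infinity $X$, then \eqref{eq:int} reads $\nu=3\tau(M)-\chi(M)$, as in \cite{BH2}. Together with \eqref{eq:cong}, this gives Corollary \ref{cor:2}. Finally, the gradient of $\nu$ is the Cartan tensor \cite[\S8]{BH1}, so $\nu$ is constant along paths of spherical structures. Corollary \ref{cor:3} follows by applying Theorem \ref{th:3} to any one of the representations above.
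\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} S. Anan'in, C. H. Grossi and N. Gusevskii, \emph{Complex hyperbolic structures on disc bundles over surfaces}, Int. Math. Res. Not. (2011).

\bibitem{BH1} O. Biquard and M. Herzlich, \emph{A Burns--Epstein invariant for ACHE $4$-manifolds}, Duke Math. J. \textbf{126} (2005); arXiv:math/0111218.

\bibitem{BH2} O. Biquard and M. Herzlich, \emph{An invariant of Cauchy--Riemann Seifert $3$-manifolds and applications}, arXiv:math/0407179.

\bibitem{BHR} O. Biquard, M. Herzlich and M. Rumin, \emph{Diabatic limit, eta invariants and Cauchy--Riemann manifolds of dimension $3$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007); arXiv:math/0506228.

\bibitem{BE} D. Burns and C. Epstein, \emph{A global invariant for three-dimensional CR-manifolds}, Invent. Math. \textbf{92} (1988).

\bibitem{EHN} D. Eisenbud, U. Hirsch and W. Neumann, \emph{Transverse foliations of Seifert bundles and self-homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981).

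\bibitem{El} Ya. Eliashberg, \emph{On singularities of folding type}, Math. USSR-Izv. \textbf{4} (1970), 1119--1134.

\bibitem{EM} Ya. Eliashberg and N. Mishachev, \emph{Topology of spaces of $S$-immersions}, arXiv:1108.1270.

\bibitem{FG} E. Falbel and N. Gusevskii, \emph{Spherical CR-manifolds of dimension $3$}, Bol. Soc. Brasil. Mat. \textbf{25} (1994).

\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. \textbf{151} (2000).

\bibitem{GKL} W. Goldman, M. Kapovich and B. Leeb, \emph{Complex hyperbolic manifolds homotopy equivalent to a Riemann surface}, Comm. Anal. Geom. \textbf{9} (2001).

\bibitem{GLT} M. Gromov, H. B. Lawson and W. Thurston, \emph{Hyperbolic $4$-manifolds and conformally flat $3$-manifolds}, Publ. Math. IH\'ES \textbf{68} (1988).

\bibitem{Hi} M. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959).

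\bibitem{KT} Y. Kamishima and T. Tsuboi, \emph{CR-structures on Seifert manifolds}, Invent. Math. \textbf{104} (1991).

\bibitem{Ka} M. Kapovich, \emph{Conformally flat metrics on $4$-manifolds}, J. Differential Geom. \textbf{66} (2004).

\bibitem{Kh} Vu The Khoi, \emph{On the Burns--Epstein invariants of spherical CR $3$-manifolds}, arXiv:0812.0045.

\bibitem{Ma} S. Matsumoto, \emph{Secondary characteristic classes in CR geometry}, arXiv:2608.01859.

\bibitem{Mi} R. Miner, \emph{Spherical CR manifolds with amenable holonomy}, Internat. J. Math. \textbf{1} (1990).

\bibitem{Or} P. Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. \textbf{291}, Springer, 1972.

\bibitem{Sc} R. Schoen, \emph{On the conformal and CR automorphism groups}, Geom. Funct. Anal. \textbf{5} (1995).

\end{thebibliography}

\end{document}
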